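\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsG}{\varepsilon_{\mathrm{G}}}
\newcommand{\EG}{E_{\mathrm{G}}}
\newcommand{\EP}{E_{\mathrm{P}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{The Optimal Error Probability of DNA Storage\\ in the Short Molecule Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how reliably $N$ messages can be stored in a pool of short DNA molecules of $n$ possible types, when the pool is read $K$ times. Tamir, Weinberger and Guill\'en i F\`abregas proved that $\log N\sim\frac n2\log\frac Kn$ is achievable with vanishing error probability. We characterize the logarithm of the optimal error probability, up to a factor $1+o(1)$, for all $n<N\le(cK/n)^{n/2}$ and every $c<1$. Throughout this range the optimal error probability is $(1-N^{-2/n})^{\Theta(K)}$. When $\log N\gg n$, its exponent is that of the Gaussian channel without a power constraint, and far from capacity the leading constant is given by the maximal density of sphere packings in $\RR^{n-1}$. We also construct polynomial-time codes whose exponent is optimal up to a constant factor whenever $\log N=\Omega(n)$.
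\end{abstract}

\section{Introduction}

DNA is a dense and durable medium for archival storage. Its basic information-theoretic model is the shuffling-sampling channel \cite{SH21,SH22}. A message is written into an unordered pool of at most $M$ molecules, each a string of length $L=\beta\log M$ over an alphabet $\calA$. The reader draws $K=\xi M$ molecules uniformly with replacement and, in the version considered here, sequences them without errors.

In the \emph{short molecule regime}, $b=\beta\log|\calA|$ is smaller than one. There are then only $n=M^b$ types of molecules, and the message is carried by their frequencies. Shomorony and Heckel \cite[Conjecture 4]{SH22} conjectured that the log-cardinality of the largest reliable codebook is asymptotically
\begin{equation}\label{eq:scaling}
\frac{1-b}{2}\,M^b\log M .
\end{equation}
Gerzon, Shomorony and Weinberger \cite{GSW} proved the converse, as well as achievability for $b>1/2$. Tamir, Weinberger and Guill\'en i F\`abregas \cite[Theorem 1]{TWG} proved achievability for all $b\in(0,1)$, with an error bound of order $1/\log\log M$. They also gave a low-complexity scheme for $b>1/3$. Su, Wang and Guruswami \cite{SWG} then gave one for all $b$, whose error probability is exponentially small when a fixed fraction of \eqref{eq:scaling} is given up. These results do not tell how small the error probability can be made for a codebook of a given size.

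Our first contribution answers this question for all sizes $N$ up to any fixed distance, in nats per molecule type, from capacity. We characterize the optimal exponent $E^*(N)$, that is, minus the logarithm of the optimal error probability, up to a factor $1+o(1)$. Whenever $\log N\gg n$, and in particular at the scale \eqref{eq:scaling}, it equals the optimal exponent of Poltyrev's unconstrained Gaussian channel \cite{Pol} in dimension $n-1$. The proof converts arbitrary codes for either channel into codes for the other. It therefore applies below the critical rate too, where the classical bounds do not meet. For example, at any fixed fraction in $(0,1)$ of \eqref{eq:scaling},
\begin{equation}\label{eq:intro}
E^*(N)\sim\tfrac12\,\Delta_{n-1}^{2/(n-1)}\,K\,N^{-2/n},
\end{equation}
where $\Delta_d$ is the maximal sphere packing density in $\RR^d$.

Our second contribution is a deterministic polynomial-time coding scheme. It covers the same range of sizes, and its exponent has the optimal order whenever $\log N=\Omega(n)$.

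The closest work on error probability is that of Tamir and Weinberger \cite{TW}, who derived random-coding and expurgated bounds for inputs of unlimited resolution. Error exponents for long molecules appear in \cite{Wei,LS}, and short molecules with sequencing noise are treated in \cite{GSW2,TWG2,SWG}. We borrow several classical tools. The dithered square-root transform is used to compare Poisson and Gaussian experiments in \cite{BCLZ}, and bounding the error probability through a close pair of codewords goes back to \cite{SGB}. Our efficient codes combine multilevel sphere packings \cite{LeS,LT} with concatenation \cite{For}, syndrome coding \cite{Wyn} and enumerative coding \cite{Cov}.

Section \ref{sec:form} formulates the problem. Section \ref{sec:main} presents the main result and compares it with earlier work, and Section \ref{sec:ml} presents the efficient scheme. The proofs are in Sections \ref{sec:proof1} and \ref{sec:proof2}, and Section \ref{sec:sum} lists what remains open.

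\section{Notation and Problem Formulation}\label{sec:form}

\subsection{Notation}
Logarithms are natural unless a base is shown, $\|\cdot\|$ is the Euclidean norm, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence between probability mass functions (PMFs). Square roots, floors and inequalities apply to vectors coordinatewise. The letter $G$ denotes a standard Gaussian variable or vector, and $\varphi$ is the standard normal density. The unit ball in $\RR^d$ has volume $V_d=(2\pi e/d)^{d/2}e^{o(d)}$. We write $u\sim v$ if $u/v\to1$, and $e^{-\omega(n)}$ for a quantity that is eventually below $e^{-Cn}$ for every $C$.

The \emph{density} of a countable set $\Lambda\subset\RR^d$ is $\limsup_{a\to\infty}a^{-d}|\Lambda\cap[-a/2,a/2)^d|$. The packing density $\Delta_d\in[2^{-d},1]$ is defined by the property that the supremum of the densities of sets with minimum distance at least $a$ is
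\begin{equation}\label{eq:Delta}
\frac{\Delta_d}{V_d\,(a/2)^d}.
\end{equation}

\subsection{Problem Formulation}
We use the model of \cite{TWG}. A codeword is a vector $x\in\ZZ_{\ge0}^n$ of molecule counts, with total $J=\sum_ix_i\in\{1,\ldots,M\}$. Its PMF is $p=x/J$. The decoder observes $K$ independent samples from $p$, or equivalently their count vector $Y\sim\mathrm{Multinomial}(K,p)$.

The parameters $b\in(0,1)$ and $\xi>0$ are fixed and $M\to\infty$. We use only that $\log n/\log M\to b$ and $K/M\to\xi$, so integer rounding plays no role. We set
\[
d=n-1,\qquad r=K/n,
\]
and note that $r\to\infty$, $\log M=o(n)$ and $n\log M=o(K)$.

Let $\eps^*(N)$ be the smallest average error probability of a code with $N$ equiprobable messages, and let
\[
E^*(N)=-\log\eps^*(N).
\]
Randomized decoders do not reduce $\eps^*(N)$. Discarding the worst message shows that $\eps^*(N)$ is non-decreasing in $N$, and clearly $\eps^*(N)=0$ for $N\le n$. We parametrize the size $N=N_M$ by
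\begin{equation}\label{eq:mu}
\mu=\frac Kn\,N^{-2/n},\qquad\text{that is,}\qquad \log N=\frac n2\log\frac{K}{n\mu}.
\end{equation}
The converse of \cite{GSW} corresponds to $\mu=1$, and \eqref{eq:scaling} corresponds to $\log\mu=o(\log M)$. Our objective is to find $E^*(N)$ for every sequence of sizes with
\begin{equation}\label{eq:range}
N>n,\qquad\liminf_{M\to\infty}\mu>1 .
\end{equation}

\section{The Optimal Error Probability}\label{sec:main}

A Poisson count $Y$ with a large mean $\lambda$ satisfies $2\sqrt Y\approx2\sqrt\lambda+G$. In these coordinates the codewords fill the positive orthant of a ball of radius $2\sqrt K$ in $\RR^d$, whose volume is about $(2\pi er)^{d/2}$. A codebook of size $N$ thus has density about $(2\pi e\mu)^{-d/2}$. This suggests the following benchmark.

Let $\epsG(d,\mu)$ be the infimum of $\sup_{z\in\Lambda}\PP[z+G\text{ is not decoded as }z]$, over all sets $\Lambda\subset\RR^d$ of density at least $(2\pi e\mu)^{-d/2}$ and all, possibly randomized, decoders. Let $\EG(d,\mu)=-\log\epsG(d,\mu)$, which is non-decreasing in $\mu$. We use the following known bounds. The lower bound is attained by lattices, and the upper bound expresses that a ball is the best decision region of a given volume.

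\begin{proposition}[Poltyrev \cite{Pol}; see also \cite{IZF}]\label{prop:pol}
Let $\Esp(\mu)=\frac12(\mu-1-\log\mu)$. Let $\EP(\mu)$ equal $\Esp(\mu)$ on $[1,2]$, $\frac12\log\frac{e\mu}4$ on $[2,4]$, and $\mu/8$ on $[4,\infty)$. For every fixed $\mu>1$,
\[
\EP(\mu)\le\liminf_{d\to\infty}\frac{\EG(d,\mu)}d\le\limsup_{d\to\infty}\frac{\EG(d,\mu)}d\le\Esp(\mu).
\]
\end{proposition}

For smaller codebooks we need the packing distance of the simplex in Chernoff information,
\[
D_n(N)=\sup_{p^{(1)},\ldots,p^{(N)}}\ \min_{m\ne m'}\ \min_q\ \max\{D(q\|p^{(m)}),D(q\|p^{(m')})\},
\]
where all the PMFs are on $n$ letters. The following is our main result. It is proved in Section \ref{sec:proof1}.

\begin{theorem}\label{thm:main}
Fix $\beta\in(0,\frac1{\log|\calA|})$ and $\xi>0$, and let $N=N_M$ satisfy \eqref{eq:range}.
\begin{enumerate}
\item[(a)] If $\frac1n\log N\to\infty$, then
\begin{equation}\label{eq:a1}
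E^*(N)\sim\EG(d,\mu).
\end{equation}
If in addition $\mu\to\infty$, then
\begin{equation}\label{eq:a2}
E^*(N)\sim\tfrac12\,\Delta_d^{2/d}\,K\,N^{-2/n}.
\end{equation}
\item[(b)] If $\log N=\Theta(n)$, then $E^*(N)\sim K D_n(N)=\Theta(K)$.
\item[(c)] If $\log N=o(n)$, then
\begin{equation}\label{eq:c}
E^*(N)\sim K\max\left\{\frac12\log\frac n{\log N},\ \log\frac n{N-n}\right\}.
\end{equation}
\end{enumerate}
\end{theorem}

Every sequence of sizes has a subsequence in one of the three cases. In case (a), Proposition \ref{prop:pol} and \eqref{eq:a2} give $E^*(N)=\Theta(n\mu)=\Theta(KN^{-2/n})$. In case (c), $E^*(N)=\Theta(K\log\frac n{\log N})$. The three cases therefore merge into one formula.

\begin{corollary}\label{cor:uniform}
Under \eqref{eq:range}, $\eps^*(N)=\left(1-N^{-2/n}\right)^{\Theta(K)}$.
\end{corollary}

Since $E^*$ is monotone, part (a) can also be solved for the size of the codebook.

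\begin{corollary}\label{cor:size}
Let $N^*(t)$ be the largest $N$ with $\eps^*(N)\le e^{-t}$. If $t/n\to\infty$ and $t/K\to0$, then
\begin{equation}\label{eq:size}
\log N^*(t)=\frac n2\log\frac K{2t}+\log\Delta_d+o(n).
\end{equation}
If $t=\Theta(n)$, then $\log N^*(t)=\frac n2\log\frac Kn-\Theta(n)$. If $t=n\Esp(\mu_0)$ for a fixed $\mu_0\in(1,2]$, then $\log N^*(t)=\frac n2\log\frac K{n\mu_0}+o(n)$. In particular, for every $a\in[b,1)$,
\begin{equation}\label{eq:tradeoff}
\lim_{M\to\infty}\frac{\log N^*(M^a)}{M^b\log M}=\frac{1-a}2 .
\end{equation}
\end{corollary}

To obtain \eqref{eq:size}, apply \eqref{eq:a2} to the sizes at which its right-hand side is $(1\pm\eta)t$, and let $\eta\to0$. The statements for $t=\Theta(n)$ follow in the same way from \eqref{eq:a1} and Proposition \ref{prop:pol}.

It is known that $\Delta_d\le2^{-(0.599+o(1))d}$ \cite{KL}; see \cite{Zub} for recent improvements. The constant $\frac12\Delta_d^{2/d}$ in \eqref{eq:a2} thus lies between $0.125$ and $0.218$ for large $d$. Evaluating it is equivalent to finding the exponential rate of $\Delta_d$.

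The normal approximation alone does not yield \eqref{eq:a1}, because it fails at the relevant scale. With $\theta=2\sqrt\lambda$, a count vanishes with probability $e^{-\theta^2/4}$, whereas the Gaussian model predicts about $e^{-\theta^2/2}$. When $r\ll n$, such events are far more likely than a decoding error. We overcome this by first confining the codeword to a small cube, and then discarding the observations that fall far from the cube. After this step, each channel is dominated pointwise by the other.

\subsection{Comparison with \cite{TWG}, \cite{GSW} and \cite{TW}}
The case $a=b$ of \eqref{eq:tradeoff} contains \cite[Theorem 1]{TWG}. It shows that the scaling \eqref{eq:scaling} is achievable with error probability $\exp(-M^b)$, and the cases $a>b$ show that the power $b$ cannot be increased.

The proof in \cite{TWG} takes $\log N=(\frac12-\delta)n\log\frac Mn$ and bounds the error probability by $(1+o(1))/\log\log K$. At the same size, Theorem \ref{thm:main} gives
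\[
\eps^*(N)=\exp\left\{-(1+o(1))\,\tfrac\xi2\,\Delta_d^{2/d}\,M^{b+2\delta(1-b)}\right\}.
\]
In particular, the optimal exponent is proportional to the coverage depth.

For $\xi\le e$ and codewords of equal size, \cite{GSW} gives the weak converse $\log N\le\frac n2\log\frac Kn+o(n)$. Its achievability bound requires $b>1/2$ and is smaller by a constant multiple of $n$. Theorem \ref{thm:main} reaches this converse to within $\eta n$, for every $\eta>0$ and every $b$, with exponentially small error. The error bounds of \cite{TW} are achievability results without the integer constraint, whereas Theorem \ref{thm:main} respects this constraint and includes matching converses.

\section{Multilevel Coding}\label{sec:ml}

Theorem \ref{thm:main} relies on optimal constellations and packings, which are not explicit. We now describe a scheme that loses only a constant factor in the exponent.

The \emph{basic scheme} has integer parameters $k,m,A$. The message selects binary words $z^{(0)},\ldots,z^{(m-1)}$ of length $k$, where $z^{(j)}$ belongs to a linear code that corrects a fraction $2^{-10}4^{-j}$ of errors. With $z=\sum_j2^jz^{(j)}$, the pool receives $x_i=Az_i^2$ copies of the $i$-th type. As in \cite{SWG}, one further type fills the pool up to $M$ molecules. The decoder rescales $\sqrt Y$ to estimate $z$, and decodes the bit planes from the least significant one upwards.

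The quadratic spacing equalizes the sampling noise across levels. The higher planes need little protection, so the total redundancy is only $O(1)$ bits per type. Close to capacity even this loss is too large. There we write the data on a much finer grid without protection, and use the basic scheme on $o(n)$ types to store the syndromes needed to correct it.

The following result is proved in Section \ref{sec:proof2}.

\begin{theorem}\label{thm:eff}
Fix $\beta\in(0,\frac1{\log|\calA|})$, $\xi>0$ and $\mu_0>1$. There is $c>0$ such that, for all large $M$ and every $N$ with $\mu\ge\mu_0$, some code with at least $N$ messages has maximal error probability at most
\[
\exp\{-cKN^{-2/n}\}.
\]
The code can be constructed, encoded and decoded deterministically in time polynomial in $M$.
\end{theorem}

By Corollary \ref{cor:uniform}, this exponent has the optimal order whenever $\log N=\Omega(n)$. The low-complexity schemes of \cite{TWG,SWG} are shown to attain the leading term \eqref{eq:scaling}, which is of order $n\log M$. Theorem \ref{thm:eff} comes within $\eta n$ nats of $\frac n2\log\frac Kn$, for every $\eta>0$.

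\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

Let $h=N^{-1/n}$, so that $Kh^2=n\mu$. By \eqref{eq:range}, $r^{-1/2}\le h\le1$ for large $M$. Fixed powers of $h$, $\mu$ and $M$ are therefore absorbed in factors $e^{o(n)}$. By passing to subsequences, it suffices to prove part (a) when $\mu$ is bounded and when $\mu\to\infty$.

\subsection{Preliminaries}
Independent Poisson counts with means $Kp_i$, conditioned on having sum $K$, are multinomial. The conditioning event has probability at least $1/(e\sqrt K)$. Hence, for every event $\mathcal E$,
\begin{equation}\label{eq:pois}
\PP_{\mathrm{multinomial}}[\mathcal E]\le e\sqrt K\,\PP_{\mathrm{Poisson}}[\mathcal E].
\end{equation}
For $Y\sim\mathrm{Poisson}(\lambda)$, the Chernoff bound and the inequality $y\log\frac y\lambda-y+\lambda\ge(\sqrt y-\sqrt\lambda)^2$ give
\begin{equation}\label{eq:tail1}
\PP\big[|2\sqrt Y-2\sqrt\lambda|\ge u\big]\le2e^{-u^2/4}.
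\end{equation}
Integrating yields $\EE\exp\{(2\sqrt Y-2\sqrt\lambda)^2/8\}\le3$. For a vector of $k$ independent Poisson counts, it follows that
\begin{equation}\label{eq:tail}
\PP\big[\|2\sqrt Y-2\sqrt\lambda\|^2\ge t\big]\le3^ke^{-t/8}.
\end{equation}
The same bound holds for $\PP[\|G\|^2\ge t]$ in $\RR^k$.

The first lemma passes between finite and infinite constellations.

\begin{lemma}\label{lem:cubes}
Let $B=B_M\to\infty$ and $P=B+\sqrt B$.
\begin{enumerate}
\item[(i)] A set of density at least $\rho$ has a translate with at least $\frac12\rho\,\mathrm{vol}(\Omega)$ points in any given bounded measurable set $\Omega$.
\item[(ii)] The cubes $Pj+[0,B)^d$, $j\in\ZZ^d$, can be colored with $e^{o(n)}$ colors so that distinct cubes of the same color are at distance more than $B^{1/4}\sqrt d$.
\item[(iii)] For a finite $S\subset[0,B)^d$, the union of the sets $Pj+S$ over the cubes of a suitable color has density at least $|S|B^{-d}e^{-o(n)}$.
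\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by averaging over translates in a large cube. For (ii), the cubes indexed by $j$ and $j'$ are at distance at least $\sqrt B\|j-j'\|$. The number of $u\in\ZZ^d$ with $\|u\|^2\le d/\sqrt B$ is at most
\[
e^{dB^{-1/4}}\Big(\sum_{k\in\ZZ}e^{-B^{1/4}k^2}\Big)^d=e^{o(n)}.
\]
A greedy coloring with this many colors separates all distinct $j,j'$ with $\|j-j'\|^2\le d/\sqrt B$. For (iii), note that $P\ZZ^d+S$ has density $|S|P^{-d}$, that density is subadditive, and that $(P/B)^d=e^{o(n)}$.
\end{proof}

The second lemma confines a large part of any codebook to one cube. Given $\sigma\to\infty$, let $B=\sigma^{1/20}$, and associate with each codeword the vector $v=\sigma\sqrt{np}$. Call a coordinate $i\le d$ \emph{large} if $v_i\ge B^7$, and \emph{small} otherwise. The \emph{label} of the codeword consists of $J$, $x_n$, the set of large coordinates, the integers $j_i=\fl{v_i/B}$ for large $i$, and the integers $\fl{Bv_i^2}$ for small $i$. Its \emph{offset} $s\in[0,B)^d$ has $s_i=v_i-Bj_i$ for large $i$, and $s_i=0$ for small $i$.

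\begin{lemma}\label{lem:label}
An optimal code of size $N$ contains at least
\begin{equation}\label{eq:class}
NB^d(\pi e\sigma^2/2)^{-d/2}e^{-o(n)}
\end{equation}
messages that share a label and have conditional error probabilities at most $2\eps^*(N)$.
\end{lemma}
\begin{proof}
At least $N/2$ messages satisfy the error condition, so it suffices to count the labels. Give a label the weight $\prod_{i\text{ large}}e^{-(Bj_i)^2/(2\sigma^2)}$. Since $\|v\|^2=\sigma^2n$, every label that occurs has weight at least $e^{-n/2}$. Summing the weights coordinate by coordinate, the number of labels is at most
\[
e^{n/2}(M+1)^2\Big(B^{15}+2+\frac\sigma B\sqrt{\frac\pi2}\Big)^d=B^{-d}(\pi e\sigma^2/2)^{d/2}e^{o(n)},
\]
where we used $\sigma/B=B^{19}$.
\end{proof}

The third lemma is the pointwise comparison. Let $\Pi_c$ be the random map that keeps $z\in\RR$ if $|z-c|\le B^2$, and otherwise replaces it by an independent uniform point of $[c,c+1]$.

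\begin{lemma}\label{lem:dom}
Let $B\to\infty$, $\theta\ge B^7$, $|\theta-c|\le B$ and $|\lambda-\theta^2/4|\le2\xi$. Let $Z=2\sqrt{Y+U}$, where $Y\sim\mathrm{Poisson}(\lambda)$ and $U$ is independent and uniform on $[0,1)$. Then, uniformly in $\theta,c,\lambda$:
\begin{enumerate}
\item[(i)] the density of $\Pi_c(Z)$ is at most $1+o(1)$ times that of $\theta+G$;
\item[(ii)] the density of $\Pi_c(\theta+G)$ is at most $1+o(1)$ times that of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The density of $Z$ is $f(z)=\frac z2\PP[Y=y]$, where $y=\fl{z^2/4}$. Let $z=\theta+u$ with $|u|\le2B^2$. Then $y-\lambda=\theta u/2+O(B^4)$, and so
\[
y\log\frac y\lambda-y+\lambda=\frac{(y-\lambda)^2}{2\lambda}+O\Big(\frac{|y-\lambda|^3}{\lambda^2}\Big)=\frac{u^2}2+O\Big(\frac{B^6}\theta\Big).
\]
Stirling's formula now gives $f(z)=(1+o(1))\varphi(z-\theta)$ whenever $|z-c|\le B^2$. By \eqref{eq:tail1} and the Gaussian tail bound, $\Pi_c$ moves mass at most $e^{-B^4/5}$ under either law. This mass is spread over $[c,c+1]$, where both densities are at least $e^{-B^2}$, so it changes them by a factor $1+o(1)$.
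\end{proof}

\subsection{Part (a) for bounded $\mu$}

\emph{From the Gaussian channel to the DNA channel.} Let $B=r^{1/40}$ and $P=B+\sqrt B$. For a value $\mu'$ chosen below, take a set $\Lambda$ of density at least $(2\pi e\mu')^{-d/2}$ with a decoder of maximal error at most $2\epsG(d,\mu')$. By Lemma \ref{lem:cubes}(i), after a translation it contains a finite set $S\subset[0,B)^d$ with $|S|\ge\frac12B^d(2\pi e\mu')^{-d/2}$.

Consider the cells $Pj+[0,P)^d$ contained in $\{\theta:\min_i\theta_i\ge B^7,\ \|\theta\|^2\le4K\}$. They cover the translate by $(B^7+P)(1,\ldots,1)$ of the positive orthant of the ball of radius
\[
2\sqrt K-(B^7+2P)\sqrt d=(2-o(1))\sqrt K .
\]
Their number is thus at least $B^{-d}(2\pi er)^{d/2}e^{-o(n)}$. The same bound holds if we keep only those of the most frequent color in Lemma \ref{lem:cubes}(ii).

The messages are the points $\theta=Pj+s$, where $j$ is kept and $s\in S$. There are at least $(r/\mu')^{d/2}e^{-o(n)}$ of them, and the $o(n)$ term does not depend on $\mu'$. Some $\mu'=(1-o(1))\mu$ therefore provides at least $N$ messages. The message $\theta$ is stored as
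\[
x_i=\fl{M\theta_i^2/(4K)}\quad(i\le d),\qquad x_n=M-\sum_{i\le d}x_i\ge0 .
\]
By \eqref{eq:pois}, at the cost of a factor $e^{o(n)}$ we may assume independent Poisson counts with means $\lambda_i=Kx_i/M$. These satisfy $|\lambda_i-\theta_i^2/4|\le K/M$ for $i\le d$.

The decoder forms $Z_i=2\sqrt{Y_i+U_i}$ for $i\le d$ and finds the nearest kept cube $Pj+[0,B)^d$. We have $\|Z-\theta\|\le\|2\sqrt Y-2\sqrt\lambda\|+O(\sqrt d)$. By Lemma \ref{lem:cubes}(ii) and \eqref{eq:tail}, the cube is wrong with probability $e^{-\omega(n)}$. The decoder then applies the decoder of $\Lambda$ to $(\Pi_{Pj_i}(Z_i)-Pj_i)_{i\le d}$. For the true $j$, Lemma \ref{lem:dom}(i) bounds the density of this vector by $e^{o(n)}$ times that of $s+G$. Hence
\begin{equation}\label{eq:dir1}
\eps^*(N)\le e^{o(n)}\epsG(d,\mu')+e^{-\omega(n)}.
\end{equation}

\emph{From the DNA channel to the Gaussian channel.} Take an optimal code of size $N$, and let $K'=K(1+r^{-1/4})$. Independent Poisson counts with means $K'p_i$ have sum at least $K$, except with probability $e^{-\Omega(n\sqrt r)}$ by \eqref{eq:tail1}. Ordering these reads at random and keeping the first $K$ reproduces the DNA channel. The code can therefore be decoded from such counts, with an additional error $e^{-\omega(n)}$ for each message.

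Apply Lemma \ref{lem:label} with $\sigma=2\sqrt{K'/n}$, so that the Poisson means are $v_i^2/4$. We get at least $B^d(2\pi e\mu)^{-d/2}e^{-o(n)}$ messages with a common label. Since $v_i^2=4K'x_i/J$ and $4K'/J>1/B$, the label determines $x_i$ for every small $i$.

Use the offsets of these messages as inputs to the Gaussian channel. From $s+G$, the receiver computes
\[
\tilde Y_i=\left\lfloor\tfrac14\big(\Pi_{Bj_i}(Bj_i+s_i+G_i)\big)^2\right\rfloor
\]
for large $i$. It draws the other counts from their Poisson laws, which the label determines. By Lemma \ref{lem:dom}(ii), the PMF of $\tilde Y$ is at most $e^{o(n)}$ times that of the true Poisson counts. The offsets can thus be decoded with maximal error
\[
\eps'\le e^{o(n)}\eps^*(N)+e^{-\omega(n)}.
\]

If $\eps'<1/2$, the offsets are distinct. Replicate them as in Lemma \ref{lem:cubes}(iii), and let the decoder first find the nearest cube. This step fails with probability $e^{-\omega(n)}$. For some $\mu''=(1+o(1))\mu$ we obtain
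\begin{equation}\label{eq:dir2}
\epsG(d,\mu'')\le e^{o(n)}\eps^*(N)+e^{-\omega(n)}.
\end{equation}
If $\eps'\ge1/2$, then \eqref{eq:dir2} holds because $\epsG\le1\le2\eps'$.

\emph{Continuity in $\mu$.} Let $\tau>1$ with $\tau\to1$. Shrinking a constellation by the factor $\tau$ is equivalent to replacing $G$ by $\tau G$. On the ball $\|u\|^2\le d/\sqrt{\tau-1}$, the density of $\tau G$ is at most $e^{o(n)}$ times that of $G$. The complement of this ball has probability $e^{-\omega(n)}$. Therefore
\[
\epsG(d,\mu/\tau^2)\le e^{o(n)}\epsG(d,\mu)+e^{-\omega(n)},
\]
and we may replace $\mu'$ and $\mu''$ by $\mu$ in \eqref{eq:dir1} and \eqref{eq:dir2}. By Proposition \ref{prop:pol} and monotonicity, $\EG(d,\mu)=\Theta(n)$, so the terms $e^{-\omega(n)}$ are negligible. We conclude that $E^*(N)=\EG(d,\mu)+o(n)$, which proves \eqref{eq:a1}.

\subsection{Part (a) for $\mu\to\infty$}

Here $h\to0$ and $Kh^2/n\to\infty$. Let $\gamma=\Delta_d^{1/d}\in[\frac12,1]$. We show that $\EG(d,\mu)$ and $E^*(N)$ are both asymptotic to $\gamma^2Kh^2/2$.

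In a set of minimum distance at least $a$ in dimension at most $n$, a volume comparison shows that at most $(2t+3)^n$ points lie within distance $(t+1)a$ of a given point $z$. If $ca^2/n\to\infty$, it follows that
\begin{equation}\label{eq:union}
\sum_{z'\ne z}e^{-c\|z-z'\|^2}\le\sum_{t\ge1}5^{tn}e^{-ct^2a^2}\le e^{-(1-o(1))ca^2}.
\end{equation}

\emph{The Gaussian exponent.} By \eqref{eq:Delta}, the supremum of the minimum distance at density $(2\pi e\mu)^{-d/2}$ is $a\sim2\gamma\sqrt{d\mu}$. The union bound and \eqref{eq:union} with $c=1/8$ give $\EG\ge(1-o(1))a^2/8$. Conversely, two points at distance at most $a+1$ force a maximal error of at least $\PP[G_1>(a+1)/2]$. Hence $\EG(d,\mu)\sim a^2/8\sim\gamma^2Kh^2/2$.

\emph{Achievability.} Fix $\eta\in(0,1)$ and let $a=(1-\eta)\gamma h$. By \eqref{eq:Delta} and Lemma \ref{lem:cubes}(i), the positive orthant of the unit ball in $\RR^d$ contains at least
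\[
\tfrac14\Delta_da^{-d}=\tfrac14(1-\eta)^{-d}hN\ge N
\]
points with minimum distance at least $a$. Store the point $u$ as $x_i=\fl{Mu_i^2}$ for $i\le d$, and let $x_n$ fill the pool to $M$. Then $|\sqrt{p_i}-u_i|\le M^{-1/2}$ for $i\le d$. The vectors $\sqrt p$ thus have minimum distance at least $a-2\sqrt{d/M}=(1-o(1))a$.

The Bhattacharyya bound on the pairwise error probability is
\[
\Big(\sum_i\sqrt{p_ip_i'}\Big)^K\le e^{-K\|\sqrt p-\sqrt{p'}\|^2/2}.
\]
By \eqref{eq:union}, $E^*(N)\ge(1-o(1))(1-\eta)^2\gamma^2Kh^2/2$, and $\eta$ is arbitrary.

\emph{Converse.} Lemma \ref{lem:label} with $\sigma=1/h$ gives at least $B^d(\pi e/2)^{-d/2}e^{-o(n)}$ messages with a common label. Let $a$ be the minimum distance between their offsets. If $a>0$, Lemma \ref{lem:cubes} yields a set of density at least $(\pi e/2)^{-d/2}e^{-o(n)}$ and minimum distance at least $\min\{a,B^{1/4}\sqrt d\}$. By \eqref{eq:Delta},
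\[
\min\{a,B^{1/4}\sqrt d\}^d\le\frac{2^d\Delta_d}{V_d}\Big(\frac{\pi e}2\Big)^{d/2}e^{o(n)}=\Delta_d\,d^{d/2}e^{o(n)}.
\]
So in all cases two of these messages, with PMFs $p$ and $p'$, have offsets at distance at most $(\gamma+o(1))\sqrt d$. Let $I$ be their common set of large coordinates. Since $p_i=h^2v_i^2/n$ and the labels agree,
\begin{equation}\label{eq:close}
\sum_{i\in I}\big(\sqrt{p_i}-\sqrt{p_i'}\big)^2\le(\gamma^2+o(1))h^2,\qquad\sum_{i\notin I}|p_i-p_i'|\le\frac{h^2}B .
\end{equation}

For $i\in I$ let $q_i=\sqrt{p_ip_i'}$ and $g_i=\log(v_i/v_i')$, so that $|g_i|\le B^{-6}$. For $i\notin I$ let $q_i=\min\{p_i,p_i'\}$ and $g_i=0$. Then $p_i\ge q_ie^{g_i}$ and $p_i'\ge q_ie^{-g_i}$ for all $i$. Let $\rho=\sum_iq_i$. The two sums in \eqref{eq:close} add up to $2(1-\rho)$, and so
\[
1-\rho\le(\gamma^2/2+o(1))h^2 .
\]
Moreover, by \eqref{eq:close} and $\sum_i(p_i-p_i')=0$,
\begin{align*}
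\sum_iq_ig_i^2&\le\sum_i4q_i\sinh^2\frac{g_i}2=\sum_{i\in I}\big(\sqrt{p_i}-\sqrt{p_i'}\big)^2=O(h^2),\\
\sum_iq_i\sinh g_i&=\frac12\sum_{i\in I}(p_i-p_i')=O(h^2/B).
\end{align*}
As $|\sinh g_i-g_i|\le B^{-6}g_i^2$, we get $\sum_iq_ig_i=o(h^2)$.

Let $W=\sum_{k=1}^Kg_{X_k}$, where the $X_k$ are independent with PMF $q/\rho$. Then
\[
\EE|W|\le|\EE W|+\sqrt{\mathrm{Var}\,W}=o(Kh^2)+O(\sqrt{Kh^2})=o(Kh^2).
\]
Both messages have error probability at most $2\eps^*(N)$. Summing over all sequences $y$ of $K$ reads and using Jensen's inequality,
\[
4\eps^*(N)\ge\sum_y\min\{p^{\otimes K}(y),p'^{\otimes K}(y)\}\ge\rho^K\,\EE e^{-|W|}\ge e^{-(\gamma^2/2+o(1))Kh^2}.
\]
This completes the proof of part (a).

\subsection{Part (c)}

\emph{Achievability.} We use codewords that contain one copy of each type in a subset. Let $k=\lceil\log N\rceil$ and $w=\fl{\sqrt{nk}/e}$. A random $w$-subset meets a given one in at least $k$ elements with probability at most $\binom wk(w/n)^k\le e^{-k}$. A greedy choice thus gives $N$ subsets of size $w$ whose pairwise intersections are smaller than $k$. An error requires all reads to lie in another subset. Hence $\eps^*(N)\le N(k/w)^K$, which gives the first term in \eqref{eq:c}.

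If $s=N-n\le n/2$, we may instead use the $n$ singletons and $s$ disjoint subsets of size $w=\fl{n/s}$. An error occurs only if one of the latter is stored and all reads coincide. Hence $\eps^*(N)\le w^{1-K}$, which gives the second term whenever it is the larger one.

\emph{Converse.} Define the overlap of two codewords as $\kappa=\sum_i\min\{p_i,p_i'\}$. Their error probabilities sum to at least $\kappa^K$, so the code has average error at least $\kappa^K/N$. We claim that, for every integer $k\ge1$ and real $w\ge4k$,
\begin{equation}\label{eq:overlap}
N\ge\binom{n+k-1}k+\frac{8n}w\quad\Longrightarrow\quad\text{some pair has }\kappa\ge\min\Big\{\frac kw,\frac w{8n}\Big\}.
\end{equation}

Call $p$ \emph{heavy} if its entries of size at least $1/w$ have total mass at least $1/2$. In this case $\sum_i\fl{wp_i}\ge w/4\ge k$, so $p\ge u/w$ for some $u\in\ZZ_{\ge0}^n$ with sum $k$. If more than $\binom{n+k-1}k$ codewords are heavy, two of them share $u$, and their overlap is at least $k/w$.

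Otherwise, $m\ge8n/w$ codewords are not heavy. For each of them, let $f$ be its PMF with the entries of size at least $1/w$ set to zero. Then $\sum_if_i\ge1/2$ and $\|f\|^2\le1/w$. By the Cauchy--Schwarz inequality, the sum of these $m$ vectors has squared norm at least $m^2/(4n)$. The inner products over ordered pairs of distinct messages therefore add up to at least
\[
\frac{m^2}{4n}-\frac mw\ge\frac{m^2}{8n}.
\]
Some pair has $\langle f,f'\rangle\ge1/(8n)$. Since $\min\{f_i,f_i'\}\ge wf_if_i'$, this proves \eqref{eq:overlap}.

If $N\le n^2$, let $s=\min\{N-n,\sqrt n\}$ and apply \eqref{eq:overlap} with $k=1$ and $w=8n/s$. This gives $E^*(N)\le K\log(8n/s)+\log N$. It matches \eqref{eq:c}, because $\log(n/\log N)\sim\log n$ in this range.

If $N>n^2$, let $k$ be the largest integer with $\binom{n+k-1}k\le N/2$. Then $1\le k=o(n)$, and maximality gives $\log(N/2)\le2k\log(2en/k)$. Hence $\log(n/k)\le(1+o(1))\log(n/\log N)$. Applying \eqref{eq:overlap} with $w=\sqrt{nk}$ gives $E^*(N)\le\frac K2\log\frac nk+O(K)$, as required.

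\subsection{Part (b)}

We first show that
\begin{equation}\label{eq:chernoff}
E^*(N)=KD_n(N)+O(n\log M).
\end{equation}
We use the standard bounds of the method of types \cite[Ch.~11]{CT}. There are at most $(K+1)^n$ empirical PMFs $\hat q$ of $K$ reads. Under $p$, each has probability between $(K+1)^{-n}e^{-KD(\hat q\|p)}$ and $e^{-KD(\hat q\|p)}$. Note that $D_n(N)\le\log n$, since among $N>n$ PMFs two have an entry of at least $1/n$ at the same letter.

For achievability, take PMFs $p^{(m)}$ that attain $D_n(N)$ to within $1/K$, and store $\fl{Mp^{(m)}}$. Rounding increases the probability of any read sequence by a factor of at most $(M/(M-n))^K=e^{O(n)}$. Decode by minimizing $D(\hat q\|p^{(m)})$. An error implies that this divergence is at least $D_n(N)-1/K$ for the true message, which gives the lower bound in \eqref{eq:chernoff}.

For the converse, every code has two codeword PMFs $p,p'$ and a PMF $q$ with $D(q\|p)$ and $D(q\|p')$ both at most $D_n(N)$. Round each entry of $q$ up or down to a multiple of $1/K$, so as to obtain a PMF $\hat q$. On the support of $q$, both $p$ and $p'$ are at least $1/M$. The two divergences therefore change by $O(n\log M/K)$. Thus the count vector $K\hat q$ has probability at least $e^{-KD_n(N)-O(n\log M)}$ under both codewords. Since $\log N=O(n)$, this proves \eqref{eq:chernoff}.

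As $n\log M=o(K)$, it remains to show that $E^*(N)=\Theta(K)$. Suppose that $E^*(N)/K\to0$ along a subsequence. Choose $N'\ge N$ with $\frac1n\log N'\to\infty$ so slowly that \eqref{eq:a2} gives $E^*(N')>E^*(N)$. This contradicts monotonicity. Similarly, if $E^*(N)/K\to\infty$, choose $N'\le N$ with $\frac1n\log N'\to0$ so slowly that \eqref{eq:c} gives $E^*(N')<E^*(N)$, again a contradiction. Theorem \ref{thm:main} is proved.

\section{Proof of Theorem \ref{thm:eff}}\label{sec:proof2}

\subsection{Component codes}
Let $H_2$ be the binary entropy in bits, and let $\psi(\alpha)=H_2(2\alpha)+2\alpha$. For $0<\alpha\le1/32$ and large $k$, we define a binary linear code $\mathcal C(k,\alpha)$ of length $k$ by concatenation \cite{For}.

The inner code has length $\ell=2\lceil\log_2k\rceil$ and corrects $\fl{\alpha\ell}$ errors. The greedy Gilbert--Varshamov construction gives such a linear code of dimension $\ell'\ge\ell(1-H_2(2\alpha))\ge\ell/2$. The outer code is a Reed--Solomon code over $\mathbb F_{2^{\ell'}}$ of length $\fl{k/\ell}$ and redundancy $2\fl{\alpha k/\ell}$. Unused positions are set to zero.

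A pattern of at most $\alpha^2k$ errors defeats at most $\fl{\alpha k/\ell}$ inner blocks, and is therefore corrected. The redundancy is at most $k\psi(\alpha)+\ell$ bits. Since $2^\ell=O(k^2)$, construction, encoding and decoding in any given coset take time polynomial in $k$.

Now let $z=\sum_{j<m}2^jz^{(j)}$, where each bit plane $z^{(j)}$ lies in a known coset of $\mathcal C(k,\alpha_j)$. Then $z$ can be recovered efficiently from any $w\in\RR^k$ that satisfies
\begin{equation}\label{eq:stage}
\big|\{i:|w_i-z_i|\ge2^{j-1}\}\big|\le\alpha_j^2k\qquad\text{for all }0\le j<m .
\end{equation}
Indeed, at stage $j$ we subtract the planes already decoded, divide by $2^j$, round to the nearest integer and reduce modulo $2$. The result equals $z_i^{(j)}$ unless $|w_i-z_i|\ge2^{j-1}$, so the component code corrects it.

\subsection{The basic scheme}
Take $\alpha_j=2^{-j}/32$ and $z^{(j)}\in\mathcal C(k,\alpha_j)$. Since $\sum_j\psi(\alpha_j)<\infty$, the scheme stores
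\begin{equation}\label{eq:bits}
mk-O(k+m\log k)\ \text{bits, using at most }A4^mk\text{ molecules.}
\end{equation}
In a pool filled to $M$ molecules, the mean counts satisfy $2\sqrt{\lambda_i}=\tau z_i$ with $\tau^2=4KA/M$. The decoder uses $w=2\sqrt Y/\tau$. Condition \eqref{eq:stage} holds if $\|w-z\|^2\le2^{-12}k$. By \eqref{eq:pois} and \eqref{eq:tail}, the error probability is at most
\begin{equation}\label{eq:basic}
e\sqrt K\,3^k\exp\{-2^{-13}AkK/M\}\le\exp\{-2^{-14}\xi Ak\},
\end{equation}
provided that $A$ exceeds a constant $A_0(\xi)$ and $Ak=\Omega(n)$.

Take $k=d$ and $m=\lceil\log_2N^{1/n}\rceil+C_0$. For a large enough constant $C_0$, \eqref{eq:bits} gives at least $N$ messages. Take $A=\fl{M/(4^md)}$. There is a constant $\mu_1$ such that $\mu\ge\mu_1$ implies $A\ge A_0$ and $A=\Theta(\mu)$. Then \eqref{eq:basic} is $e^{-\Omega(n\mu)}$, which proves the theorem for $\mu\ge\mu_1$.

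\subsection{Sizes close to capacity}
For $\mu_0\le\mu\le\mu_1$, it suffices to construct one code with at least $(r/\mu_0)^{n/2}$ messages and error probability $e^{-\Omega(n)}$.

Fix a small rational $\eta>0$. Let $\nu$ be the law of the integer nearest to $G/\tau$, and let $H$ be its entropy. As $\tau\to0$, $H+\log\tau$ tends to $\frac12\log(2\pi e)$. Fix a rational $\tau>0$ such that
\begin{equation}\label{eq:H}
H\le\tfrac12\log(2\pi e/\tau^2)+\eta .
\end{equation}
Reserve $k_1=\lceil2(H+4\eta)n/\log r\rceil$ types for side information, and one type to fill the pool. The data occupy $k=n-k_1-O(1)$ types, where $k$ is a multiple of a constant $\ell_0$ chosen below.

\emph{Data.} The messages are the vectors $z\in\ZZ^k$ with $\min_iz_i\ge\lceil\log M\rceil$ and $\tau^2\|z\|^2\le4(1-\eta)K$. Since $\|z\|^2=O(M)$, they can be ranked and unranked in polynomial time by dynamic programming \cite{Cov}. Their number is at least the volume of the positive orthant of a ball of radius $2\sqrt{(1-\eta)K}/\tau-\lceil\log M\rceil\sqrt k$. Its logarithm is thus at least
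\[
\frac k2\log\frac{2\pi e(1-\eta)r}{\tau^2}-o(n)\ge\frac n2\log r-5\eta n+\frac n2\log(1-\eta)-o(n),
\]
where we used \eqref{eq:H} and the value of $k_1$. For small $\eta$ this exceeds $\frac n2\log(r/\mu_0)$. We store $x_i=\fl{M\tau^2z_i^2/(4K)}$, which uses at most $(1-\eta)M$ molecules.

By \eqref{eq:pois} we may assume independent Poisson counts. Let $z_i+\zeta_i$ be the integer nearest to $2\sqrt{Y_i}/\tau$. The $\zeta_i$ are independent. The means $\lambda_i$ tend to infinity uniformly and $2\sqrt{\lambda_i}-\tau z_i\to0$. By the central limit theorem, the laws of the $\zeta_i$ therefore converge uniformly to $\nu$ in total variation. By \eqref{eq:tail}, there is an integer $C=C(\tau)$ such that $\|\zeta\|^2\le Ck$ except with probability $e^{-k}$. We take $C$ larger than the second moment of $\nu$.

\emph{Side information.} Let $\alpha_j^2=\min\{3\delta,16C4^{-j}\}$. By dominated convergence, we can fix a rational $\delta>0$ so small that all $\alpha_j\le1/32$ and $\sum_j\psi(\alpha_j)\le\eta$.

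For a large constant $\ell_0$, the law of large numbers gives a set $\mathcal T\subset\ZZ^{\ell_0}$ of $\nu^{\otimes\ell_0}$-probability at least $1-\delta/2$, which has at most $e^{\ell_0(H+\eta)}$ elements, all of squared norm at most $C\ell_0$. Take a prime $Q$ between $\frac12e^{\ell_0(H+2\eta)}$ and $e^{\ell_0(H+2\eta)}$. For large $\ell_0$, the elements of $\mathcal T$ are distinct modulo $Q$, and $|\mathcal T|/Q\le\delta/2$. A random linear form modulo $Q$ takes the same value on two given elements with probability $1/Q$. Hence there are a linear form $f:\ZZ^{\ell_0}\to\ZZ_Q$ and a map $g:\ZZ_Q\to\mathcal T$ such that $g(f(u))=u$ with probability at least $1-\delta$ for $u\sim\nu^{\otimes\ell_0}$. These finite objects do not depend on $M$.

The side information consists of the value of $f$ on each length-$\ell_0$ block of $z$, and the syndrome of each of the $O(\log M)$ bit planes $z^{(j)}$ with respect to $\mathcal C(k,\alpha_j)$. It amounts to at most $(H+3\eta)n+o(n)$ nats.

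We store it with the basic scheme on the $k_1$ reserved types, taking $A=\lceil\log r\rceil$ and the largest $m$ with $A4^mk_1\le\eta M$. Then $m\log2=\frac12\log r-O(1)$. By \eqref{eq:bits}, this scheme holds $(H+4\eta)n-o(n)$ nats, which is enough. By \eqref{eq:basic}, it fails with probability $e^{-\Omega(n)}$.

\emph{Decoding.} Knowing $z+\zeta$ and the side information, the decoder computes $f$ on each block of $\zeta$ by linearity, and applies $g$. Call the result $\hat\zeta$. With the true side information, the blocks of $\hat\zeta$ are wrong independently, each with probability at most $2\delta$ for large $M$. By Hoeffding's inequality, at most a fraction $3\delta$ of them are wrong, except with probability $e^{-\Omega(n)}$.

Outside the exceptional events, $w=z+\zeta-\hat\zeta$ differs from $z$ in at most $3\delta k$ coordinates, and $\|w-z\|^2\le4Ck$. These two facts imply \eqref{eq:stage}, so $z$ is recovered. All the bounds are uniform over messages, and Theorem \ref{thm:eff} is proved.

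\section{Summary and Future Work}\label{sec:sum}

We characterized the optimal error exponent of short-molecule DNA storage for all codebook sizes bounded away from capacity, and attained its order with polynomial-time codes whenever $\log N=\Omega(n)$. The characterization is in closed form for $1<\mu\le2$ and for $\log N=o(n)$. At the remaining sizes it is exact but not explicit, since it is expressed through $\EG$, $\Delta_d$ or $D_n$. By \eqref{eq:a2}, a closed form at all sizes would determine the exponential rate of sphere packing, which is a long-standing open problem.

The theorem does not cover the window $\mu\to1$. It would also be of interest to find the best constant in Theorem \ref{thm:eff}, and to extend the Gaussian equivalence to noisy sequencing.

\end{document}
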